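\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\ls}{\lesssim}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

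\title{Oscillation sequences and boundedness of operators on
John-Nirenberg and Riesz-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether maximal operators, singular integrals and fractional integrals
are bounded on the John-Nirenberg space $JN_p(\rd)$ and on the
John-Nirenberg-Campanato and Riesz-Morrey spaces around it. The Hardy-Littlewood
maximal operator and all non-degenerate Calder\'on-Zygmund operators are
unbounded, but an arbitrarily small increase of the summation index of the targetrestores boundedness. Riesz potentials map $JN_p(\rd)$ into the same Lebesgue
space as $L_p(\rd)$, and we find all admissible second Lorentz indices. The proofs
rest on a weak-type estimate for the sequence of dyadic oscillations and on nested
families of equidistributed atoms.
\end{abstract}

\section{Introduction}

The subject of this paper is the space $JN_p(\rd)$, $1<p<\infty$, of all locally
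integrable functions such that
\[
\sup\ \sum_i |Q_i|\Big(\frac1{|Q_i|}\int_{Q_i}|f(x)-\av f{Q_i}|\dint x\Big)^p<\infty .
\]
Here $\av fQ$ is the mean of $f$ over $Q$, and the supremum runs over all families
of non-overlapping cubes. F.~John and L.~Nirenberg \cite{JN} introduced this space
in 1961, together with $BMO$. Modulo constants it lies between $L_p$ and
$L_{p,\infty}$. That it differs from $L_p$ was shown only in 2018 by G.~Dafni,
T.~Hyt\"onen, R.~Korte and H.~Yue \cite{DHKY}, cf. also \cite{Tak}. Varying the
exponents one arrives at the John-Nirenberg-Campanato spaces $\cJ^p_{q,r}(\rd)$,
cf. \cite{TYY1,BB}. If the means are not subtracted, one obtains the Riesz-Morrey
spaces $\cR^p_{q,r}(\rd)$, which join Lebesgue and Morrey spaces, cf.
\cite{TYY2,ZCTY}. Norms of this kind were applied by E.~Tadmor \cite{Tad} to the
Euler equations.

The Hardy-Littlewood maximal operator $M$ and the Calder\'on-Zygmund operators are
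bounded on $L_p$, on $L_{p,\infty}$, on Morrey spaces and, with the usual
provisos, on $BMO$. It is an open problem of the theory whether these operators,
and the fractional integrals, are bounded on $JN_p$, cf. the survey \cite{TYY3}
and \cite{JTYYZ1,JTYYZ2}. The results known to us all concern modified spaces.
J.~Kinnunen and K.~Myyryl\"ainen \cite{KM} proved that the dyadic maximal operator
is bounded on the dyadic version of $JN_p$. H.~Jia, J.~Tao, D.~Yang, W.~Yuan and
Y.~Zhang \cite{JTYYZ1,JTYYZ2} obtained the boundedness of singular and fractional
integrals when only families of congruent cubes are admitted. Summation over all
dyadic cubes leads to the Bourgain-Morrey spaces, where the classical operators
are bounded as well, cf. \cite{HNSH}. Sparse families of cubes lead back to $L_p$,
as was shown by \'O.~Dom\'inguez and M.~Milman \cite{DM}.

Here we solve the problem for the original spaces. In contrast to the results just
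mentioned, $M$ and every non-degenerate Calder\'on-Zygmund operator are unbounded
on $JN_p(\rd)=\cJ^p_{q,p}(\rd)$, for all $d\ge1$ and $1<p<\infty$. More precisely,
for these operators and $1<q<p\le r_1$,
\[
T:\ \cJ^p_{q,r_1}(\rd)\to\cJ^p_{q,r_2}(\rd)\qquad\text{if and only if}\qquad r_2>r_1 ,
\]
cf. Theorem~\ref{thm-op}, where $r_1<p$ and the Riesz-Morrey spaces are covered,
too. For the Riesz potentials the answer is positive in a strong sense. We have
\[
I_\beta:\ JN_p(\rd)\to L_{p_*}(\rd),\qquad \frac1{p_*}=\frac1p-\frac\beta d>0 ,
\]
cf. Theorem~\ref{thm-hls}. This does not follow from the inclusion in
$L_{p,\infty}$, on which $I_\beta$ is only of weak type.

The method shares two features with the work of D.D.~Haroske, S.D.~Moura and L.~Skrzypczak
\cite{HMS} on embeddings of generalised Besov-Morrey spaces, cf. also \cite{HS}.
They pass from functions to sequences indexed by dyadic cubes. For the necessity
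of their conditions they spread equal coefficients over a cube so evenly that no
subcube receives much more than its share, cf. \cite[Thm.~4.1, Substep~3.2]{HMS}.
We too work with dyadic sequences, and we use a simple form of even spreading. An even distribution also gives every subcube that is not too
small \emph{at least} a fixed part of its share, and this is the property that we
exploit and iterate. The idea that nested bumps can hide from families of disjoint
cubes is due to \cite{DHKY}.

Section~\ref{sec-pre} collects the definitions. In Section~\ref{sec-weak} we show
that the dyadic oscillations of a function in $\cJ^p_{q,r}(\rd)$ form a sequence
in weak $\ell_r$, cf. Theorem~\ref{thm-weak}. All positive results come from this
estimate. Section~\ref{sec-atoms} contains the construction with equidistributed
atoms and a general criterion for unboundedness, cf. Theorem~\ref{thm-neg}. In
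Section~\ref{sec-op} the two parts are combined. There we also show that
$JN_p(\rd)$ has no wavelet characterisation.

\section{Preliminaries}\label{sec-pre}

We write $A\ls B$ if $A\le cB$ with a constant $c$ that does not depend on the
functions, cubes and running indices involved. Distances in $\rd$ are measured in
the maximum norm, denoted by $|\cdot|$. All cubes are closed and have sides
parallel to the axes. The cube with centre $x$ and side length $l$ is $Q(x,l)$,
the side length of $Q$ is $\ell(Q)$, and $\lambda Q$ is the concentric cube with
side length $\lambda\ell(Q)$. A \emph{packing} is a family of cubes with pairwise
disjoint interiors. The set of dyadic cubes of side length $2^{-j}$ is $\cQ_j$, we
put $\cQ=\bigcup_{j\in\zz}\cQ_j$, and $Q^{(k)}$ is the $k$-th ancestor of
$Q\in\cQ$.

Throughout the paper
\[
1\le q<p<\infty\qquad\text{and}\qquad 1\le r<\infty .
\]
For $f\in L_q^{\rm loc}(\rd)$ and a cube $Q$ let
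\[
a(f,Q)=|Q|^{\frac1p-\frac1q}\inf_{c}\|f-c\mid L_q(Q)\|,\qquad
b(f,Q)=|Q|^{\frac1p-\frac1q}\|f\mid L_q(Q)\| .
\]
If $R,R'\subset Q$ are cubes with side lengths at least $\theta\ell(Q)$, then
H\"older's inequality gives
\begin{equation}\label{basic}
|\av fR-\av f{R'}|\le |R'|^{-\frac1q}\|f-\av fR\mid L_q(R')\|
\le C_\theta\,|Q|^{-\frac1p}a(f,Q).
\end{equation}
In particular $a(f,R)\le C_\theta\, a(f,Q)$.

\begin{definition}
The Morrey space $\cM^p_q(\rd)$ consists of all $f$ with $\sup_Qb(f,Q)<\infty$.
The John-Nirenberg-Campanato space $\cJ^p_{q,r}(\rd)$, the Riesz-Morrey space
$\cR^p_{q,r}(\rd)$ and the Bourgain-Morrey space $\cM^p_{q,r}(\rd)$ consist of all
$f\in\cM^p_q(\rd)$ for which, respectively,
\begin{gather*}
\|f\mid\cJ^p_{q,r}\|=\sup_{\cP}\Big(\sum_{Q\in\cP}a(f,Q)^r\Big)^{1/r},\qquad
\|f\mid\cR^p_{q,r}\|=\sup_{\cP}\Big(\sum_{Q\in\cP}b(f,Q)^r\Big)^{1/r},\\
\|f\mid\cM^p_{q,r}\|=\Big(\sum_{Q\in\cQ}b(f,Q)^r\Big)^{1/r}
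\end{gather*}
is finite. The suprema are taken over all packings $\cP$.
\end{definition}

\begin{remark}\label{rem-spaces}
The requirement $f\in\cM^p_q(\rd)$ only fixes an additive constant. Indeed, let
$\sup_Qa(f,Q)<\infty$. By \eqref{basic} the means $\av f{2^kQ}$ converge as
$k\to\infty$, the limit $c$ does not depend on $Q$, and
$b(f-c,Q)\ls\sup_Ra(f,R)$. For $f\in L_q(\rd)$ this constant is $0$.

We have $JN_p(\rd)=\cJ^p_{1,p}(\rd)$, and $\cJ^p_{q,p}(\rd)$ does not depend on
$q\in[1,p)$, cf. \cite{DHKY}. This follows by applying the embedding
$JN_p(Q)\hookrightarrow L_{p,\infty}(Q)$ of \cite{JN} on each cube of a packing.
In the notation of \cite{TYY1,TYY2}, $\cJ^p_{q,r}=JN_{(r,q,0)_\alpha}$ and
$\cR^p_{q,r}=RM_{r,q,\alpha}$ with $\alpha=\frac1r-\frac1p$. The spaces increase
with $r$, and $\cR^p_{q,r}\hookrightarrow\cJ^p_{q,r}\hookrightarrow\cJ^p_{1,r}$.
Since $\cR^p_{q,p}=L_p$, the Riesz-Morrey spaces are of interest for $r>p$.
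\end{remark}

Several results will be proved under the assumption
\begin{equation}\label{range}
\frac dr<1+\frac dp ,
\end{equation}
which always holds if $r\ge p$. We comment on it in Remark~\ref{rem-end}.

\begin{definition}\label{def-cz}
A \emph{Calder\'on-Zygmund operator} is a bounded linear operator $T$ on
$L_2(\rd)$ such that $Tf(x)=\int K(x,y)f(y)\dint y$ for a.e. $x\notin\supp f$.
Here $|K(x,y)|\le C|x-y|^{-d}$ and, for some $\vartheta>0$,
\[
|K(x,y)-K(x',y')|\le C\,\frac{(|x-x'|+|y-y'|)^\vartheta}{|x-y|^{d+\vartheta}}
\qquad\text{if}\quad |x-x'|+|y-y'|\le\tfrac12|x-y| .
\]
We call $T$ \emph{non-degenerate} if there are a cube $Q_*$ and $c_0>0$ such that
every subcube of $Q_*$ contains points $x\ne y$ with $|K(x,y)|\ge c_0|x-y|^{-d}$.
\end{definition}

This is a weak form of the non-degeneracy used, e.g., in \cite{Hyt}. The Hilbert
transform and each Riesz transform satisfy it. Calder\'on-Zygmund operators are
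bounded on $L_s(\rd)$, $1<s<\infty$. For $q>1$ they are defined on $\cM^p_q(\rd)$
in the usual way, by
$Tf=T(f\chi_{3Q})+\int_{\rd\setminus3Q}K(\cdot,y)f(y)\dint y$ on $Q$. The Riesz
potential $I_\beta$, $0<\beta<d$, is the convolution with the power $\beta-d$ of
the Euclidean norm.

The next lemma is the sequence space form of the classical embedding of Besov
spaces into Lorentz spaces.

\begin{lemma}\label{lem-lor}
Let $1\le\rho<v<\infty$ and $\lambda_Q\ge0$, $Q\in\cQ$. Then
\[
\Big\|\sum_{Q\in\cQ}\lambda_Q|Q|^{-1/v}\chi_Q\ \Big|\ L_{v,\rho}(\rd)\Big\|
\ls\|\lambda\mid\ell_\rho\| .
\]
\end{lemma}

\begin{proof}
Let $g_j$ be the part of the sum with $Q\in\cQ_j$, and let
$c_j^\rho=\sum_{Q\in\cQ_j}\lambda_Q^\rho$. With $t_j=2^{-jd/\rho}$ and
$\theta=1-\frac\rho v$ we have
$\max(\|g_j\mid L_\rho\|,t_j\|g_j\mid L_\infty\|)\le t_j^\theta c_j$. The claim is
now the description of $(L_\rho,L_\infty)_{\theta,\rho}=L_{v,\rho}$ by the
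$J$-method, cf. \cite[Chapters~3 and~5]{BL}.
\end{proof}

\section{The weak-type estimate}\label{sec-weak}

The norm of $\cJ^p_{q,r}(\rd)$ controls only disjoint cubes. In this section we
show that it nevertheless controls the oscillations on all dyadic scales at once.
We begin with two lemmas. The first one is a standard piercing argument.

\begin{lemma}\label{lem-pierce}
Let $\|f\mid\cJ^p_{q,r}\|\le1$ and $\tau>0$. There is a set $P\subset\rd$ with
$\#P\le2^d\tau^{-r}$ which meets every cube $Q$ with $a(f,Q)>\tau$.
\end{lemma}

\begin{proof}
Consider first finitely many such cubes. Select a smallest one. Every cube of the
family that meets it contains one of its $2^d$ vertices. Discard all these cubes
and repeat. The selected cubes are disjoint, so there are at most $\tau^{-r}$ of
them, and their vertices meet the whole finite family.

Now let $L=\lfloor2^d\tau^{-r}\rfloor$. The $L$-tuples having a component in a
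given cube form a closed subset of the compact space $(\rd\cup\{\infty\})^L$. We
have just shown that, for the cubes in question, these sets have the finite
intersection property. Hence they have a common element.
\end{proof}

\begin{lemma}\label{lem-ring}
Let $n\ge2$ and $Z_j=Q(z,2^jl)$, $j\in\zz$. Assume that $a(f,S)\le\tau$ for all
cubes $S\subset Z_n\setminus Z_{-n}$. Then, with
$\varepsilon=d\min(\frac1p,\frac1q-\frac1p)$ and a constant independent of $n$,
\[
a(f,Z_0)\ls\tau+2^{-\varepsilon n}\big(a(f,Z_n)+a(f,Z_{2-n})\big).
\]
\end{lemma}

\begin{proof}
We may assume $z=0$ and $l=1$. The closure of $Z_1\setminus Z_0$ is the union of
$4^d-2^d$ cubes $R$ of side length $\frac12$. Each of them is a product of
intervals $\pm[0,\frac12]$ and $\pm[\frac12,1]$, and at least one factor is of the
second kind. Replacing these factors by $\pm[0,\frac32]$ and $\pm[\frac12,2]$,
respectively, we obtain a cube $S\subset Z_2\setminus Z_{-1}$. Let $R_j$ and $S_j$
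be the images of $R$ and $S$ under $x\mapsto2^jx$. Then
$R_j\cup R_{j+1}\subset S_j$, and $S_j\subset Z_n\setminus Z_{-n}$ if
$1-n\le j\le n-2$. For these $j$, \eqref{basic} gives
\[
|R_j|^{-\frac1q}\|f-\av f{R_j}\mid L_q(R_j)\|+|\av f{R_j}-\av f{R_{j+1}}|
\ls2^{-j\frac dp}\tau .
\]
Put $c=\av f{Z_n}$. Then $|\av f{R_{n-1}}-c|\ls2^{-n\frac dp}a(f,Z_n)$, again by
\eqref{basic}. Summing the differences of the means we get
\begin{equation}\label{ring1}
|R_j|^{-\frac1q}\|f-c\mid L_q(R_j)\|\ls2^{-j\frac dp}\tau+2^{-n\frac dp}a(f,Z_n),
\qquad 1-n\le j\le n-2 .
\end{equation}
Both $Z_{1-n}$ and $R_{1-n}$ lie in $Z_{2-n}$. Hence \eqref{basic} and
\eqref{ring1} yield
\begin{equation}\label{ring2}
\|f-c\mid L_q(Z_{1-n})\|\ls2^{-n\frac dq}
\Big(2^{n\frac dp}\big(a(f,Z_{2-n})+\tau\big)+2^{-n\frac dp}a(f,Z_n)\Big).
\end{equation}
The cube $Z_0$ is covered by $Z_{1-n}$ and the cubes $R_j$ with $1-n\le j\le-1$.
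We multiply \eqref{ring1} by $2^{jd/q}$, sum over these cubes, and add
\eqref{ring2}. Since $q<p$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm-weak}
Let $1\le q<p<\infty$ and $1\le r<\infty$. Then for all $f\in\cJ^p_{q,r}(\rd)$ and
$\tau>0$,
\begin{equation}\label{weak}
\#\{Q\in\cQ:\ a(f,3Q)>\tau\}\ls\tau^{-r}\,\|f\mid\cJ^p_{q,r}\|^r .
\end{equation}
In particular $\|\{a(f,3Q)\}_{Q\in\cQ}\mid\ell_\rho\|\ls\|f\mid\cJ^p_{q,r}\|$ for
every $\rho>r$.
\end{theorem}

\begin{proof}
Let $\|f\mid\cJ^p_{q,r}\|=1$ and let $\nu(\tau)$ be the left-hand side of
\eqref{weak}. Then $\nu(\tau)=0$ for $\tau\ge1$. We fix $\tau<1$ and $n\ge2$, and
take the set $P$ from Lemma~\ref{lem-pierce}. To each $Q\in\cQ_j$ with
$a(f,3Q)>\tau$ we attach a point $z\in P\cap3Q$ and the cubes
$Z_k=Q(z,2^{k+3-j})$, $k\in\zz$. Note that $3Q\subset Z_0$. We say that $Q$ is
\emph{branching} if $Z_n\setminus Z_{-n}$ contains a point of $P$.

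\emph{Step 1.} We count the branching cubes. Choose sets $P_k\subset P$,
increasing in $k\in\zz$, such that $P_k$ is a maximal subset of $P$ with mutual
distances larger than $2^{-k}$. If $Q\in\cQ_j$ is branching, there is $z'\in P$
with
\[
2^{2-n-j}<|z-z'|\le2^{2+n-j}.
\]
Take points of $P_{j+n}$ within distance $2^{-j-n}$ of $z$ and of $z'$. They are
distinct and at most $2^{3+n-j}$ apart, so they cannot both belong to
$P_{j-n-3}$. Thus some $y\in P_{j+n}\setminus P_{j-n-3}$ lies within distance
$2^{3+n-j}$ of $3Q$. A given $y$ belongs to this difference for at most $2n+3$
values of $j$, and for each $j$ it serves at most $C2^{nd}$ cubes. So there are at
most $Cn2^{nd}\tau^{-r}$ branching cubes.

\emph{Step 2.} Let $Q$ be not branching. Cubes in $Z_n\setminus Z_{-n}$ do not
meet $P$, so Lemma~\ref{lem-ring} applies. Choose dyadic cubes $Q^+$ and $Q^-$
containing $z$, with side lengths $\frac12\ell(Z_n)$ and $\frac12\ell(Z_{2-n})$.
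Then $Z_n\subset3Q^+$ and $Z_{2-n}\subset3Q^-$. Consequently there is $C_0\ge2$,
independent of $n$ and $\tau$, with
\[
a(f,3Q)\le\frac{C_0}2\Big(\tau+2^{-\varepsilon n}\max_\pm a(f,3Q^\pm)\Big).
\]
If $a(f,3Q)>C_0\tau$, it follows that $a(f,3Q^\pm)>2^{\varepsilon n}\tau$ for one
of the signs.

The maps $Q\mapsto Q^\pm$ have a multiplicity bounded independently of $n$. To see
this, let $\widetilde Q$ be another non-branching cube, with point $\tilde z$. If
$\widetilde Q^-=Q^-$, then $\tilde z\in Z_{2-n}$. If $\widetilde Q^+=Q^+$, then
$\tilde z\in P\cap Z_n\subset Z_{-n}$. In both cases $\widetilde Q$ has the same
size as $Q$ and $3\widetilde Q$ meets $Z_0$.

\emph{Step 3.} The two steps give
\[
\nu(C_0\tau)\le C_1n2^{nd}\tau^{-r}+C_1\,\nu(2^{\varepsilon n}\tau),\qquad\tau>0,
\]
with $C_1$ independent of $n$ and $\tau$. Now we fix $n$ so large that
$\Lambda=2^{\varepsilon n}/C_0$ satisfies $\Lambda\ge2$ and
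$C_1\Lambda^{-r}\le\frac12$. Then $\Theta(t)=t^r\nu(t)$ obeys
$\Theta(t)\le C_2+\frac12\Theta(\Lambda t)$. Since $\Theta$ vanishes on
$[1,\infty)$, finitely many iterations lead to $\Theta(t)\le2C_2$.
\end{proof}

\begin{remark}
Let $d\ge2$, $q=r=1$ and $p=\frac d{d-1}$. By Poincar\'e's inequality the norm of
$\cJ^p_{1,1}(\rd)$ is dominated by the total variation. In this case
Theorem~\ref{thm-weak} gives the known weak $\ell_1$ estimate for the wavelet
coefficients of $BV$ functions, cf. \cite{CDPX,CDDD}. The separate treatment of
branching cubes and of chains of nested cubes goes back to \cite{CDPX}. The point
here is that no gradient is available, and that the oscillations on disjoint cubes
suffice.
\end{remark}

We note an elementary inequality. Each dyadic cube is the $k$-th ancestor of
$2^{kd}$ cubes. So by the triangle inequality
\begin{equation}\label{anc}
\Big\|\Big\{\sum_{k=0}^\infty2^{-k\frac dp}\lambda_{Q^{(k)}}\Big\}_{Q\in\cQ}
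\ \Big|\ \ell_\rho\Big\|\ls\|\lambda\mid\ell_\rho\|\qquad\text{if}\quad\rho>p .
\end{equation}
For $\gamma>0$ we put
$[f]_{\gamma,\rho}^\rho=\int_{\rd}\|f(\cdot+h)-f\mid L_\rho\|^\rho\,
|h|^{-d-\gamma\rho}\dint h$.

\begin{corollary}\label{cor-emb}
Let $1\le q<p<\infty$ and $1\le r<\rho<\infty$.
\begin{enumerate}[\upshape\bfseries (i)]
\item If $\rho>p$, then
$\cJ^p_{q,r}(\rd)\hookrightarrow\cM^p_{q,\rho}(\rd)\hookrightarrow\cR^p_{q,\rho}(\rd)$.
\item If $\rho<p$ and $\gamma=\frac d\rho-\frac dp$, then
$\|f\mid L_{p,\rho}\|+[f]_{\gamma,\rho}\ls\|f\mid\cJ^p_{q,r}\|$ for all
$f\in\cJ^p_{q,r}(\rd)$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Step 1.} As $f\in\cM^p_q(\rd)$, the means $\av f{Q^{(k)}}$ tend to $0$. So
\eqref{basic} gives $b(f,Q)\ls\sum_k2^{-kd/p}a(f,3Q^{(k)})$, and the first
embedding in (i) follows from \eqref{anc} and Theorem~\ref{thm-weak}. Every cube
$R$ lies in $3Q$ for some $Q\in\cQ$ with $\ell(R)\le\ell(Q)<2\ell(R)$. Only a
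bounded number of members of a packing can share the same $Q$, and $3Q$ consists
of $3^d$ dyadic cubes. This proves the second embedding.

\emph{Step 2.} Let $E_jf=\sum_{Q\in\cQ_j}\av fQ\chi_Q$. Almost everywhere
$E_jf\to f$ as $j\to\infty$, and $E_jf\to0$ as $j\to-\infty$. By \eqref{basic} we
have for $|h|\le2^{-j}$, almost everywhere,
\[
|E_{j+1}f-E_jf|+|E_jf(\cdot+h)-E_jf|\ls\sum_{Q\in\cQ_j}a(f,3Q)|Q|^{-1/p}\chi_Q .
\]
Summation over $j$, Lemma~\ref{lem-lor} and Theorem~\ref{thm-weak} give the
estimate in $L_{p,\rho}$. The $L_\rho$-norm of the right-hand side equals
$2^{-j\gamma}c_j$, where $c_j^\rho=\sum_{Q\in\cQ_j}a(f,3Q)^\rho$. Therefore
\[
\|f(\cdot+h)-f\mid L_\rho\|\ls\sum_{i\ge j}2^{-i\gamma}c_i,\qquad|h|\le2^{-j}.
\]
Since $\gamma>0$, this implies $[f]_{\gamma,\rho}\ls\|\{c_j\}_j\mid\ell_\rho\|$,
and Theorem~\ref{thm-weak} applies once more.
\end{proof}

\section{Equidistributed atoms and non-local operators}\label{sec-atoms}

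In this section \eqref{range} is assumed. We put
\[
\sigma=\frac dp-\frac dr\quad\text{if}\quad r>p,\qquad
\sigma=1+\frac dp-\frac dr\quad\text{if}\quad r\le p ,
\]
so that $\sigma>0$. Let $\phi$ be a Lipschitz function supported in
$Q(0,\frac12)$, let $\phi_{x,l}=\phi(\frac{\cdot-x}l)$, and let $A\ge2$.

We build a list of cubes $V_1,V_2,\dots$, called \emph{cells}, with side lengths
$h_n$ and \emph{masses} $\mu_n$. The cell $V_1$ is given and $\mu_1=1$. At stage
$n$ the cell $V_n$ and its mass are already known, and we do two things.
\begin{enumerate}[(1)]
\item We choose $x_n$ and $l_n$ with $Q(x_n,Al_n)\subset\inn V_n$, and put
\[
U_n=Q(x_n,l_n),\qquad f_n=\mu_n^{1/r}\,l_n^{-d/p}\,\phi_{x_n,l_n}.
\]
\item We choose an integer $N_n\ge16$ and divide $U_n$ into $N_n^d$ cubes of side
length $\delta_n=l_n/N_n$. These are the \emph{children} of $V_n$. Each receives
the mass $\mu_nN_n^{-d}$, and they are appended to the end of the list.
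\end{enumerate}
Two cells have disjoint interiors unless one is a descendant of the other. Every
generation has total mass $1$, so
\begin{equation}\label{mass}
\sum_{n=1}^\infty\mu_n=\infty .
\end{equation}
The cubes $U_n$ of one generation are disjoint and compact. By the usual mass
distribution there is a Borel probability measure $\mu$ with $\mu(U_n)=\mu_n$ for
all $n$. We require that
\begin{equation}\label{small}
l_{n+1}\le\frac{l_n}2,\qquad
\Big(\frac{l_n}{h_n}\Big)^{\frac dq-\frac dp}\le2^{-n},\qquad
N_n^{-\sigma}\le2^{-n},\qquad n\in\nat .
\end{equation}
This holds as soon as each $l_n$ is chosen small enough and each $N_n$ large
enough.

\begin{proposition}\label{prop-atoms}
Assume \eqref{range} and \eqref{small}. Then $f=\sum_nf_n$ converges in $L_s(\rd)$
for $1\le s<p$. The function $f$ and the partial sums $F_k=\sum_{n\le k}f_n$ form
a bounded set in $\cJ^p_{q,r}(\rd)$ and, if $r>p$, in $\cR^p_{q,r}(\rd)$.
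\end{proposition}

\begin{proof}
The convergence follows from $\|f_n\mid L_s\|\ls l_n^{d/s-d/p}$ and \eqref{small}.
Let $e=b$ if $r>p$, and $e=a$ otherwise. We have $e(f_n,Q)=0$ unless $Q$ meets
$\frac12U_n$, and
\begin{equation}\label{one}
e(f_n,Q)\ls\mu_n^{1/r}\min\Big\{\Big(\frac{\ell(Q)}{l_n}\Big)^{\frac dr+\sigma},\
\Big(\frac{l_n}{\ell(Q)}\Big)^{\frac dq-\frac dp}\Big\}.
\end{equation}
The first bound comes from the boundedness of $\phi$ if $r>p$, and from its
Lipschitz continuity if $r\le p$. The second comes from $\|f_n\mid L_q\|$. Call
$n$ \emph{active} for $Q$ if $Q$ meets $\frac12U_n$ and
$4\delta_n\le\ell(Q)<4h_n$. Let $\cP$ be a packing.

\emph{Step 1.} We fix $n$ and consider the cubes $Q\in\cP$ that meet $\frac12U_n$
but for which $n$ is not active. Those with $\ell(Q)\ge4h_n$ are bounded in
number, and each satisfies $e(f_n,Q)\ls2^{-n}$ by \eqref{one} and \eqref{small}.
Those with $\ell(Q)<4\delta_n$ lie in $U_n$ and satisfy
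$e(f_n,Q)^r\ls N_n^{-\sigma r}|Q|/|U_n|$. Altogether
\begin{equation}\label{inactive}
\Big(\sum_{Q\in\cP:\ n\text{ not active for }Q}e(f_n,Q)^r\Big)^{1/r}\ls2^{-n}.
\end{equation}

\emph{Step 2.} Let $n$ be active for $Q$. Here the even distribution enters. The
box $Q\cap U_n$ contains a cube of side length
$\lambda=\min(\ell(Q),l_n/4)\ge4\delta_n$. That cube contains at least
$(\lambda/(2\delta_n))^d$ children of $V_n$, and the interior of each child has
$\mu$-measure at least $\mu_n(\delta_n/l_n)^d$. By \eqref{one},
\begin{equation}\label{active}
e(f_n,Q)^r\ls\mu_n\min\Big\{\frac{\ell(Q)}{l_n},1\Big\}^d\ls\mu(\inn Q).
\end{equation}

\emph{Step 3.} If $V_k$ is a descendant of $V_n$, then $h_k\le\delta_n$, so $k$
and $n$ cannot both be active for $Q$. Hence the cells with active indices have
disjoint interiors. They meet $Q$ and have side lengths larger than $\ell(Q)/4$,
so there are at most $8^d$ of them. By \eqref{active},
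\[
\sum_{n=1}^\infty e(f_n,Q)\ls\mu(\inn Q)^{1/r}
+\sum_{n\text{ not active for }Q}e(f_n,Q).
\]
The left-hand side dominates $e(f,Q)$ and each $e(F_k,Q)$. We take the
$\ell_r$-norm over $Q\in\cP$. The first term contributes at most $\mu(\rd)=1$, and
the second is bounded by \eqref{inactive} and the triangle inequality. Finally,
all these functions lie in $\cM^p_q(\rd)$ by Remark~\ref{rem-spaces}.
\end{proof}

So a cube can detect the atom $f_n$ only at the price of covering a proportional
part of its descendants. A non-local operator moves oscillation outside $U_n$,
where there are no descendants. To make this precise we put, for a measurable
function $g$, a cube $W$ and $t>0$,
\[
D_t(g,W)=\frac1{|W|}\int_W\min\Big(\frac{|g(x)|}t,1\Big)\dint x,\qquad
\Delta_t(g,W)=\inf_cD_t(g-c,W).
\]
Clearly $\Delta_t(g,W)\le\Delta_t(\tilde g,W)+D_t(g-\tilde g,W)$.

\begin{definition}\label{def-nonlocal}
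Let $0\le\beta<\frac dp$ and $\frac1{p_*}=\frac1p-\frac\beta d$. Let $T$ map
$L_s(\rd)$, for some $1\le s<p$, into the a.e. finite measurable functions. We
call $T$ \emph{non-local of order $\beta$} if the following conditions hold.
\begin{enumerate}[(T1)]
\item $T(\lambda g)=\lambda Tg$ for $\lambda\ge0$,
$|Tg-T\tilde g|\le|T(g-\tilde g)|$ a.e., and $Tg\to0$ in measure as
$\|g\mid L_s\|\to0$.
\item $Tg\in L_{p_*}^{\rm loc}(\rd)$ for every compactly supported Lipschitz
function $g$.
\item There are $\phi$ and $A$ as above, $\kappa>0$ and a cube $Q_*$ with this
property: every subcube of $Q_*$ contains a cube $Q(x,Al)$ such that
\[
\Delta_{l^\beta}(T\phi_{x,l},W)\ge\kappa\quad\text{for some cube}\quad
W\subset Q(x,Al)\setminus Q(x,l)\quad\text{with}\quad\ell(W)\ge l .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-neg}
Let $1\le q<p<\infty$ and $1\le r<\infty$ satisfy \eqref{range}, and let $T$ be
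non-local of order $\beta$. Then there is a compactly supported
$f\in\cJ^p_{q,r}(\rd)$, belonging to $\cR^p_{q,r}(\rd)$ if $r>p$, such that
\[
\|Tf\mid\cJ^{p_*}_{1,r}\|=\infty .
\]
Moreover, the inequality
$\|Tg\mid\cJ^{p_*}_{1,r}\|\le C\|g\mid\cJ^p_{q,r}\|$ fails already on the finite
linear combinations of the functions $\phi_{x,l}$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We run the construction with $V_1=Q_*$ and $F_0=0$. At stage $n$ we
apply (T3) to a small cube concentric with $V_n$. This provides $x_n$, $l_n$ and a
cube $W_n$, with $l_n$ as small as we wish. Let
$t_n=\mu_n^{1/r}l_n^{-d/p_*}$. Since $\beta-\frac dp=-\frac d{p_*}$, we have
\begin{equation}\label{w1}
\Delta_{t_n}(Tf_n,W_n)\ge\kappa .
\end{equation}
By H\"older's inequality and $\ell(W_n)\ge l_n$,
\[
D_{t_n}(TF_{n-1},W_n)\le\mu_n^{-1/r}\,\|TF_{n-1}\mid L_{p_*}(W_n)\| .
\]
By (T2) the right-hand side tends to $0$ as $l_n\to0$, because $W_n\subset V_n$
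and $|W_n|\le(Al_n)^d$. We may therefore choose $l_n$ so small that, besides the
conditions on $l_n$ in \eqref{small},
\begin{equation}\label{w2}
D_{t_n}(TF_{n-1},W_n)\le\frac\kappa3\qquad\text{and}\qquad
\|f_n\mid L_s\|\le2^{-n}\eta_k\quad\text{for all}\quad k<n .
\end{equation}
Here $\eta_1,\dots,\eta_{n-1}$ are positive numbers from the earlier stages. Next
we use (T1) to choose $\eta_n>0$ such that
\begin{equation}\label{w3}
D_{t_n}(Tg,W_n)\le\frac\kappa3\qquad\text{whenever}\quad\|g\mid L_s\|\le\eta_n .
\end{equation}
Finally we choose $N_n$ according to \eqref{small}. Then
Proposition~\ref{prop-atoms} applies to $f=\sum_nf_n$.

\emph{Step 2.} By \eqref{w2} we have $\|f-F_n\mid L_s\|\le\eta_n$. By (T1),
\[
|Tf-Tf_n|\le|Tf-TF_n|+|TF_n-Tf_n|\le|T(f-F_n)|+|TF_{n-1}| .
\]
Thus \eqref{w1}--\eqref{w3} give $\Delta_{t_n}(Tf,W_n)\ge\kappa/3$, and hence
\begin{equation}\label{w4}
|W_n|^{\frac1{p_*}-1}\inf_c\|Tf-c\mid L_1(W_n)\|
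\ge\frac\kappa3\,t_n\,l_n^{d/p_*}=\frac\kappa3\,\mu_n^{1/r}.
\end{equation}
The cube $W_n$ lies in $\inn V_n\setminus U_n$, while all descendants of $V_n$ lie
in $U_n$. So the cubes $W_n$ are pairwise disjoint, and the first claim follows
from \eqref{w4} and \eqref{mass}. In the same way \eqref{w4} holds for $F_k$ in
place of $f$ if $k\ge n$. Therefore $\|TF_k\mid\cJ^{p_*}_{1,r}\|\to\infty$,
whereas the $F_k$ remain bounded in $\cJ^p_{q,r}(\rd)$.
\end{proof}

\begin{examples}\label{ex-ops}
We take $\phi\in C^\infty(\rd)$ with $\phi\ge0$ and $\int\phi=1$, and any
$s\in(1,p)$. In all the cases below (T1) and (T2) follow from the classical
$L_s$- and $L_p$-estimates, so only (T3) has to be checked.
\begin{enumerate}[\bfseries (a)]
\item Suppose that $T$ commutes with translations and that
$T(g(\lambda\,\cdot))=\lambda^{-\beta}(Tg)(\lambda\,\cdot)$ for $\lambda>0$. Then
(T3) holds provided that $T\phi\in L_{p_*}(\rd)$ does not vanish a.e. outside
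$Q(0,1)$. Indeed, $T\phi$ is then not constant on one of the half-spaces
$\{\pm x_i>\frac12\}$, hence not constant on some cube $W_0$ in it with
$\ell(W_0)\ge1$. We take $W=x+lW_0$ and $\kappa=\Delta_1(T\phi,W_0)>0$.

This covers $M$, centred or not, with cubes or with balls. It also covers
$I_\beta$ and the fractional maximal operators.

\item The Littlewood-Paley function
$(\int_0^\infty|\psi_t*g|^2\frac{\dint t}t)^{1/2}$, where $\psi\ne0$ is a Schwartz
function with integral $0$ and $\psi_t=t^{-d}\psi(\cdot/t)$, falls under (a). This
is because $t^d(\psi_t*\phi)(ty)\to\psi(y)$ as $t\to\infty$.

So does every non-constant Fourier multiplier $m$ that is homogeneous of degree
$0$ and bounded on $L_s$ and $L_p$, in particular the rough homogeneous singular
integrals. For if $T\phi$ had compact support, then $m=\widehat{T\phi}/\hat\phi$
would be continuous at the origin, hence constant.

\item Every non-degenerate Calder\'on-Zygmund operator is non-local of order $0$.
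Let $\xi\ne x$ satisfy $|K(\xi,x)|\ge c_0R^{-d}$, where $R=|\xi-x|$, and let
$l=\theta R$. If the constant $\theta$ is small enough, the regularity of $K$
gives
\[
|T\phi_{x,l}|\ge\tfrac12c_0\theta^d\quad\text{on}\quad Q(\xi,l).
\]
The cube $Q(\xi,l)$ lies in a half-space $\{y:\pm(y_i-x_i)\ge R/2\}$. Let
$W\supset Q(\xi,l)$ be a cube in this half-space with side length $BR$. On at
least half of $W$ we have $|y-x|\ge BR/4$, and hence
$|T\phi_{x,l}(y)|\le C\theta^dB^{-d}\le\frac14c_0\theta^d$ if the constant $B$ is
large. So $T\phi_{x,l}$ differs from any given constant by at least
$\frac18c_0\theta^d$ on a subset of $W$ of measure $l^d$. This gives the estimate
in (T3), with $\kappa$ and $A$ depending only on $c_0$, $\theta$, $B$ and $d$. To
place $Q(x,Al)$ inside a given subcube of $Q_*$, we pick $\xi$ and $x$ close to
its centre.
\end{enumerate}
\end{examples}

\section{Operators on John-Nirenberg and Riesz-Morrey spaces}\label{sec-op}

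We are now in a position to give necessary and sufficient conditions. Maximal
operators and singular integrals come first.

\begin{theorem}\label{thm-op}
Let $1<q<p<\infty$ and $1\le r_1,r_2<\infty$ with $\frac d{r_1}<1+\frac dp$. Let
$T$ be the Hardy-Littlewood maximal operator or a non-degenerate
Calder\'on-Zygmund operator. If $r_1<p$, assume in addition that $T$ commutes with
translations. Then
\[
T:\ \cJ^p_{q,r_1}(\rd)\to\cJ^p_{q,r_2}(\rd)
\]
is bounded if and only if $r_2>r_1$. If $r_1>p$, the same is true for
$T:\cR^p_{q,r_1}(\rd)\to\cR^p_{q,r_2}(\rd)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} If $r_2\le r_1$, both target spaces are contained in
$\cJ^p_{1,r_1}(\rd)$. So the necessity follows from Theorem~\ref{thm-neg} and
Examples~\ref{ex-ops}.

\emph{Step 2.} Let $p\le r_1<r_2$. We recall the argument for Bourgain-Morrey
spaces, cf. \cite{HNSH}. Let $Q\in\cQ$. To $f\chi_{3Q}$ we apply the
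$L_q$-boundedness of $T$. For $x\in Q$ the remaining part of $f$ contributes at
most
\[
C\int_{\rd\setminus3Q}\frac{|f(y)|}{|x-y|^d}\dint y
\ls\sum_{k=1}^\infty\av{|f|}{3Q^{(k)}} .
\]
Hence $b(Tf,Q)\ls\sum_{k\ge0}2^{-kd/p}b(f,3Q^{(k)})$, and by \eqref{anc} $T$ is
bounded on $\cM^p_{q,r_2}(\rd)$. In view of Corollary~\ref{cor-emb}(i) we obtain
\[
\cR^p_{q,r_1}\hookrightarrow\cJ^p_{q,r_1}\hookrightarrow\cM^p_{q,r_2}
\xrightarrow{\ T\ }\cM^p_{q,r_2}\hookrightarrow\cR^p_{q,r_2}
\hookrightarrow\cJ^p_{q,r_2}.
\]

\emph{Step 3.} Let $r_1<p$ and $r_1<r_2$. Choose $r_1<\rho<\min(p,r_2)$. Then
$\rho>1$ and $\gamma=\frac d\rho-\frac dp\in(0,1)$. By
Corollary~\ref{cor-emb}(ii), $f\in L_p(\rd)$ and
$[f]_{\gamma,\rho}\ls\|f\mid\cJ^p_{q,r_1}\|$. As in \cite{Kin}, translation
invariance gives $|Tf(\cdot+h)-Tf|\le|T(f(\cdot+h)-f)|$. Thus $Tf\in L_p(\rd)$ and
$[Tf]_{\gamma,\rho}\ls[f]_{\gamma,\rho}$. The fractional Sobolev-Poincar\'e
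inequality, cf. \cite[Section~6]{DPV}, states that
\[
\inf_c\|g-c\mid L_p(Q)\|^\rho\ls
\int_Q\int_Q\frac{|g(x)-g(y)|^\rho}{|x-y|^{d+\gamma\rho}}\dint x\dint y ,
\]
with a constant that does not depend on $Q$ by scaling. The left-hand side
dominates $a(g,Q)^\rho$. Summing over a packing we conclude that
$\|Tf\mid\cJ^p_{q,r_2}\|\le\|Tf\mid\cJ^p_{q,\rho}\|\ls[Tf]_{\gamma,\rho}$.
\end{proof}

For $r=p$ we obtain the answer to the problem from the Introduction.

\begin{corollary}
Let $d\ge1$ and $1<p<\infty$. Let $T$ be the Hardy-Littlewood maximal operator, a
non-degenerate Calder\'on-Zygmund operator, or one of the operators in
Examples~{\upshape\ref{ex-ops}(b)}. Then there is a compactly supported
$f\in JN_p(\rd)$ with $Tf\notin JN_p(\rd)$, and $T$ admits no $JN_p$-estimate on
$C_0^\infty(\rd)$.
\end{corollary}

\begin{proof}
This is Theorem~\ref{thm-neg} with $r=p$, $\beta=0$ and a smooth $\phi$.
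\end{proof}

We turn to fractional integrals.

\begin{theorem}\label{thm-hls}
Let $1\le q<p<\infty$ and $1\le r<\infty$ satisfy \eqref{range}. Let
$0<\beta<\frac dp$ and $\frac1{p_*}=\frac1p-\frac\beta d$.
\begin{enumerate}[\upshape\bfseries (i)]
\item $I_\beta:\cJ^p_{q,r}(\rd)\to L_{p_*}(\rd)$ is bounded if and only if $r<p_*$.
\item Let $r<p_*$ and $1\le v\le\infty$. Then
$I_\beta:\cJ^p_{q,r}(\rd)\to L_{p_*,v}(\rd)$ is bounded if and only if $v>r$.
\item $I_\beta$ does not map $\cJ^p_{q,r}(\rd)$ into $\cJ^{p_*}_{1,r}(\rd)$.
\end{enumerate}
If $r>p$, the same statements hold with $\cR^p_{q,r}(\rd)$ as the source space.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $r<\min(p_*,v)$ and choose $\rho\ne p$ with
$r<\rho<\min(p_*,v)$. It suffices to show that $I_\beta$ maps $\cJ^p_{q,r}(\rd)$
boundedly into $L_{p_*,\rho}(\rd)$. If $\rho<p$, this follows from
Corollary~\ref{cor-emb}(ii), since $I_\beta:L_{p,\rho}\to L_{p_*,\rho}$ by real
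interpolation. If $\rho>p$, we use that
\[
|I_\beta f(x)|\ls\sum_{j\in\zz}2^{j(d-\beta)}\int_{|x-y|\le2^{-j}}|f(y)|\dint y
\ls\sum_{Q\in\cQ}b(f,3Q)\,|Q|^{-1/p_*}\chi_Q(x),
\]
and apply Corollary~\ref{cor-emb}(i) and Lemma~\ref{lem-lor}. This proves the
sufficiency in (ii) and, with $v=p_*$, in (i).

\emph{Step 2.} Let $f$ be the function from Proposition~\ref{prop-atoms}, built
with $\phi\ge0$, $\phi\ne0$. On $U_n$ we have
$I_\beta f\ge I_\beta f_n\ge c\,\mu_n^{1/r}l_n^{-d/p_*}$. So the decreasing
rearrangement $(I_\beta f)^*$ satisfies this lower bound on $(0,l_n^d)$. By
\eqref{small} the intervals $(2^{-d}l_n^d,l_n^d)$ are disjoint. Therefore
\[
\int_0^\infty\big(t^{1/p_*}(I_\beta f)^*(t)\big)^r\frac{\dint t}t
\ge c'\sum_{n=1}^\infty\mu_n=\infty .
\]
Thus $I_\beta f\notin L_{p_*,v}(\rd)$ for any $v\le r$, which is the necessity in
(i) and (ii). Part (iii) is contained in Theorem~\ref{thm-neg}.
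\end{proof}

\begin{examples}
\begin{enumerate}[\bfseries (a)]
\item For $r=p$ we get
$I_\beta:JN_p(\rd)\to L_{p_*}(\rd)\hookrightarrow JN_{p_*}(\rd)$, and the target
$L_{p_*,v}(\rd)$ is admissible exactly for $v>p$. Compared with $L_p(\rd)$, only
the endpoint $v=p$ is lost. In particular, if $1<p<d$, a compactly supported
function with gradient in $JN_p(\rd)$ belongs to $L_{dp/(d-p)}(\rd)$.
\item Let $d\ge3$, $p=\frac{2d}{d+2}$ and $r>p$. With $\beta=1$ we see that
$\cR^p_{1,r}(\rd)$ embeds into $\dot H^{-1}(\rd)$ if and only if $r<2$. Embeddings
of this kind are used for vorticities in \cite{Tad}.
\end{enumerate}
\end{examples}

Our last application concerns wavelets. Let
$\psi^G_{j,m}=2^{jd/2}\psi^G(2^j\cdot-m)$, $j\in\zz$, $m\in\zz^d$, be an
orthonormal basis of real Daubechies wavelets of class $C^1$, where $G$ runs over
a set of $2^d-1$ indices, cf. \cite{Mey}. For Besov-Morrey spaces the size of the
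wavelet coefficients decides about membership, cf. \cite[Thm.~3.1]{HMS}. Here it
gives only a necessary condition.

\begin{corollary}
Let $1\le q<p<\infty$ and $1\le r<\infty$.
\begin{enumerate}[\upshape\bfseries (i)]
\item If $f\in\cJ^p_{q,r}(\rd)$, then
$\big\{2^{jd(\frac12-\frac1p)}(f,\psi^G_{j,m})\big\}_{j,m,G}\in\ell_{r,\infty}$.
\item If \eqref{range} holds, there is a compactly supported
$f\in\cJ^p_{q,r}(\rd)$ such that a subseries of its wavelet expansion does not
belong to $\cJ^p_{q,r}(\rd)$. In particular, $JN_p(\rd)$ cannot be characterised
by a solid sequence space of wavelet coefficients.
\end{enumerate}
\end{corollary}

\begin{proof}
The wavelets have compact support and integral $0$. So each number in (i) is at
most $C\,a(f,3Q^{(k)})$, where $Q=2^{-j}(m+[0,1]^d)$ and $k$ is fixed. Now
Theorem~\ref{thm-weak} gives (i).

For (ii) let $H(x,y)=\sum_{G,m}\psi^G(x-m)\psi^G(y-m)$. This function is
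continuous, bounded and not identically zero. It vanishes if $|x-y|$ exceeds some
$R$, and $H(x+m,y+m)=H(x,y)$ for $m\in\zz^d$. Fix $x_0\ne y_0$ with
$H(x_0,y_0)\ne0$. The orthogonal projection $T$ onto the wavelets with
$j\in N\nat$ is a Calder\'on-Zygmund operator, cf. \cite{Mey}, with kernel
\[
K(x,y)=\sum_{i\in N\nat}2^{id}H(2^ix,2^iy).
\]
Let $j\in N\nat$, $m\in\zz^d$, $x=2^{-j}(x_0+m)$ and $y=2^{-j}(y_0+m)$. If
$2^N|x_0-y_0|>R$, the terms with $i>j$ vanish. The terms with $i<j$ add up to at
most $C2^{(j-N)d}$. So for large $N$ we have
$|K(x,y)|\ge\frac12\,2^{jd}|H(x_0,y_0)|$. Every cube contains such a pair of
points, hence $T$ is non-degenerate. It remains to apply Theorem~\ref{thm-neg}.
\end{proof}

\begin{remark}\label{rem-end}
The restrictions on $r$ in Theorem~\ref{thm-neg} cannot be dropped. The value
$r=\infty$ corresponds to the Morrey spaces, on which $M$ is bounded for $q>1$,
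cf. \cite{CF}. If $\frac dr>1+\frac dp$, the space $\cJ^p_{q,r}(\rd)$ is trivial.
If $\frac dr=1+\frac dp$, it is the homogeneous Sobolev space $\dot W^1_r(\rd)$
for $r>1$ and the homogeneous space $BV$ for $r=1$, cf. \cite{BB}. In the first of
these two cases $M$ is bounded by \cite{Kin}. About the maximal operator on $BV$
our results say nothing.
\end{remark}

\end{document}
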